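# A short proof of the tail asymptotics for predictable series of regularly varying random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hult and Samorodnitsky showed that a series $X=\sum_{j\ge0}A_jZ_j$, with i.i.d. regularly varying noise $(Z_j)$ and predictable random matrices $(A_j)$, inherits the tail behavior of the noise under moment conditions on the matrices. We give a short proof of their theorem under the same conditions. The proof telescopes a smooth function along the partial sums and applies dominated convergence. One argument covers every tail index and every dimension, and it needs no truncation, decoupling or martingale moment inequality.

## 1. Introduction

Linear processes, solutions of stochastic recurrence equations and randomly stopped sums can all be written as

$$X=\sum_{j=0}^\infty A_jZ_j, \tag{1.1}$$

where the $Z_j$ are independent copies of a random vector $Z$ in $\mathbb R^p$ and each $A_j$ is a random $d\times p$ matrix that may depend on the past. When $Z$ is heavy-tailed and the matrices are small enough, a large value of $X$ should come from a single large $Z_j$. This paper gives an elementary proof of the precise form of that statement.

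Write $|\cdot|$ for the Euclidean norm, $\overline{\mathbb R}=[-\infty,\infty]$ and $T(u)=P(|Z|>u)$. The notation $Z\in\mathrm{RV}(\mu,\alpha)$ means that

$$\frac{P(u^{-1}Z\in\cdot)}{T(u)}\xrightarrow{v}\mu,\qquad u\to\infty, \tag{1.2}$$

vaguely on $\overline{\mathbb R}^p\setminus\{0\}$. Here $\mu$ is a non-null Radon measure with no mass outside $\mathbb R^p$, and it is homogeneous of order $-\alpha<0$. In this case $\mu\{|z|>t\}=t^{-\alpha}$ and $T$ is regularly varying with index $-\alpha$. In particular, $E|Z|^\beta<\infty$ for $0<\beta<\alpha$, and $u^{-\gamma}=o(T(u))$ for $\gamma>\alpha$.

The tail of a single product was found by Breiman (1965) and, for matrices, by Basrak, Davis and Mikosch (2002). Series with deterministic coefficients were studied by Mikosch and Samorodnitsky (2000). Coefficients independent of the noise were treated by Resnick and Willekens (1991) and Wang and Tang (2006). The result for predictable matrices, Theorem 3.1 below, is due to Hult and Samorodnitsky (2008).

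Their proof obtains convergence of the series by decoupling and handles finite sums through Breiman's theorem. The remainder is estimated by truncating both the noise and the coefficients. There are separate arguments for $\alpha<1$, $\alpha=1$, $1<\alpha<2$, $\alpha=2$ and $\alpha>2$, all but the first using the Burkholder–Davis–Gundy inequality, and even integers need further work. Finally, the vector case is reduced to the scalar one.

Among later works, Meinguet and Segers (2010) consider deterministic operators on Banach spaces. Olvera-Cravioto (2012) uses truncation and exponential bounds for non-negative weights independent of the noise. Balan (2014) passes to càdlàg processes, invoking the theorem itself. Such series also appear in the monograph of Kulik and Soulier (2020). As we recall it, that account also relies on truncation and moment inequalities, but we have not made a line-by-line comparison.

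We proceed differently. For a smooth function $f$ vanishing near the origin, we write $Ef(X/u)$ as the sum of the expected increments of $f$ along the rescaled partial sums. Increments that start near the origin produce the limit measure by dominated convergence. The other increments are negligible by Taylor's formula and a crude bound on the maximal partial sum, and that bound comes from the same telescoping sum. The only estimate quoted from the literature is Potter's bound.

The ingredients are classical. Telescoping with smooth functions goes back to Lindeberg (1922), and our identity is Dynkin's formula in discrete time. Bentata and Cont (2012) use Itô's formula in a similar way to find short-time limits for semimartingales. Our stopping argument is of the kind used by Lenglart (1977), and Section 4.2 is modeled on good-$\lambda$ inequalities (Burkholder (1973)). The contribution here is to combine these devices into a proof of Theorem 3.1.

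Section 2 gives the predictability assumption and some models satisfying it. The theorem is stated in Section 3 and proved in Section 4.

## 2. Examples

We call $(A_j)$ *predictable* if, for some filtration $(\mathcal F_j)_{j\ge0}$ and all $j\ge0$,

$$A_j\text{ is }\mathcal F_j\text{-measurable},\qquad Z_j\text{ is }\mathcal F_{j+1}\text{-measurable}, \tag{2.1}$$

$$(Z_j,Z_{j+1},\dots)\text{ is independent of }\mathcal F_j. \tag{2.2}$$

**Example 2.1 (Linear process).** Coefficients that are deterministic, or independent of the noise, are predictable. Let $\mathcal F_j$ be generated by all the coefficients together with $Z_0,\dots,Z_{j-1}$.

**Example 2.2 (Stochastic recurrence equation).** Let $p=d$ and let $(M_j,Z_j)$ be i.i.d. pairs of a matrix and a vector. Iterating the corresponding random affine maps leads to (1.1) with $A_0=\mathrm{Id}$ and $A_j=M_0\cdots M_{j-1}$. Here $\mathcal F_j=\sigma((M_i,Z_i):i<j)$.

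**Example 2.3 (Random sum).** Let $p=d$, let $N$ be a finite $(\mathcal F_j)$-stopping time, and put $A_j=I\{j<N\}\,\mathrm{Id}$. Then $X=Z_0+\dots+Z_{N-1}$.

## 3. Convergence and tail behavior

The assumption on the noise is

$$Z\in\mathrm{RV}(\mu,\alpha),\qquad\text{with }EZ=0\text{ when }\alpha>1. \tag{3.1}$$

Let $a_j=\|A_j\|$ be the operator norm. For a matrix $A$, put $\mu\circ A^{-1}(B)=\mu\{z\in\mathbb R^p:Az\in B\}$.

**Theorem 3.1** (Hult and Samorodnitsky). *Let (2.1), (2.2) and (3.1) hold. Suppose that, for some $\varepsilon\in(0,\alpha)$,*

$$\sum Ea_j^{\alpha-\varepsilon}+\sum Ea_j^{\alpha+\varepsilon}<\infty\qquad\text{if }\alpha\in(0,1)\cup(1,2), \tag{3.2}$$

$$E\Big(\sum a_j^{\alpha-\varepsilon}\Big)^{(\alpha+\varepsilon)/(\alpha-\varepsilon)}<\infty\qquad\text{if }\alpha\in\{1,2\}, \tag{3.3}$$

$$E\Big(\sum a_j^{2}\Big)^{(\alpha+\varepsilon)/2}<\infty\qquad\text{if }\alpha>2. \tag{3.4}$$

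*Then (1.1) converges almost surely and, as $u\to\infty$,*

$$\frac{P(u^{-1}X\in\cdot)}{P(|Z|>u)}\xrightarrow{v}\nu:=E\Big[\sum\mu\circ A_j^{-1}\Big]\qquad\text{on }\overline{\mathbb R}^d\setminus\{0\}. \tag{3.5}$$

**Remark 3.1.** The original statement also assumes that almost surely some $A_j$ is non-zero. This is not needed for (3.5), where we allow $\nu$ to be null.

**Example 3.1 (Random sum).** In Example 2.3 we have $\nu=(EN)\mu$. Condition (3.2) says that $EN<\infty$. Conditions (3.3) and (3.4) ask for a finite moment of $N$ of some order above $1$ and above $\alpha/2$, respectively.

## 4. Proof of Theorem 3.1

We first estimate the increments of a smooth function along the partial sums. These estimates give almost sure convergence in Section 4.1, the order of the tail in Section 4.2 and the limit measure in Section 4.3. Two elementary lemmas are proved at the end.

The hypotheses remain true when $\varepsilon$ is decreased. For (3.2), use $a^\gamma\le a^{\alpha-\varepsilon}+a^{\alpha+\varepsilon}$ for $|\gamma-\alpha|\le\varepsilon$. Conditions (3.3) and (3.4) say that an $\ell^\beta$-norm of $(a_j)$ lies in $L^{\alpha+\varepsilon}$, and these norms decrease in $\beta$. We may therefore assume that $[\alpha-\varepsilon,\alpha+\varepsilon]$ contains no integer other than possibly $\alpha$.

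Put $S_n=\sum_{j<n}A_jZ_j$ and $S^*=\sup_n|S_n|$. Thus $S_0=0$ and $S_n$ is $\mathcal F_n$-measurable. Define

$$\rho(a)=a^{\alpha-\varepsilon}+a^{\alpha+\varepsilon},\qquad h(s)=\begin{cases}\min(1,s),&\alpha\le1,\\ \min(s,s^2),&\alpha>1,\end{cases}\qquad \psi(t)=Eh(t|Z|),$$

$$K=\sum\rho(a_j),\qquad W_u=\sum\psi(a_j/u).$$

The function $\rho$ is increasing and satisfies $\rho(ab)\le\rho(a)\rho(b)$. By Lemma 4.1, there are $C$ and $u_0$ with

$$P(a|Z|>u)\le C\rho(a)T(u),\qquad a\ge0,\ u\ge u_0. \tag{4.1}$$

From now on $u\ge u_0$. The moment conditions are used only through the following consequences, proved in Lemma 4.2:

$$EK<\infty,\qquad EW_u<\infty,\qquad E[W_u;\,W_u>\delta]=o(T(u))\quad\text{for every }\delta>0. \tag{4.2}$$

A *test function* is a $C^2$ function $f:\mathbb R^d\to\mathbb R$ that is bounded together with its first two derivatives and vanishes on $\{|y|\le2r\}$ for some $r>0$. Constants $C_f$ may depend on $f$, $r$, $\varepsilon$ and the law of $Z$, but on nothing else. By (2.1) and (2.2),

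$$D_j:=E\big[f(S_{j+1}/u)-f(S_j/u)\,\big|\,\mathcal F_j\big]=E_Zf\Big(\frac{S_j+A_jZ}{u}\Big)-f\Big(\frac{S_j}{u}\Big).$$

Here $E_Z$, and later $P_Z$, integrate over $Z$ only, with $S_j$ and $A_j$ held fixed. We need two bounds on $D_j$.

First, if $\alpha\le1$, then $|f(y+v)-f(y)|\le C_fh(|v|)$, because $f$ is bounded and Lipschitz. If $\alpha>1$, then $|f(y+v)-f(y)-\nabla f(y)\cdot v|\le C_fh(|v|)$, because $\nabla f$ is bounded and Lipschitz. In the second case the linear term has mean zero for $v=A_jZ/u$. So in both cases

$$|D_j|\le C_f\,\psi(a_j/u). \tag{4.3}$$

Second, suppose that $|S_j|\le ru$. Then $f(S_j/u)=0$, and $f((S_j+A_jZ)/u)=0$ unless $a_j|Z|>ru$. By (4.1),

$$|D_j|\,I\{|S_j|\le ru\}\le\|f\|_\infty P_Z(a_j|Z|>ru)\le C_f\,\rho(a_j)T(u). \tag{4.4}$$

To the remaining increments we apply (4.3), and then split according to whether $W_u\le\delta$. For every $\delta>0$ this gives

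$$\sum E\big[|D_j|;\,|S_j|>ru\big]\le C_fE[W_u;\,S^*>ru]\le C_f\,\delta\,P(S^*>ru)+o(T(u)), \tag{4.5}$$

where the last term comes from (4.2) with $\delta$ fixed.

### 4.1. Almost sure convergence

Given $\eta>0$, take a test function $f\ge0$ that equals $1$ on $\{|y|\ge\eta\}$, and let $\tau=\inf\{n:|S_n|>\eta u\}$. Since $\{\tau>j\}\in\mathcal F_j$, telescoping gives

$$P(\tau\le n)\le Ef(S_{\tau\wedge n}/u)=\sum_{j<n}E[D_j;\,\tau>j].$$

Hence

$$P(S^*>\eta u)\le\sum E|D_j|. \tag{4.6}$$

Apply (4.6) and (4.3), with $u=u_0$, to the predictable coefficients $(A_jI\{j\ge n\})_{j\ge0}$. Since $EW_{u_0}<\infty$,

$$P\Big(\sup_{m\ge n}|S_m-S_n|>\eta u_0\Big)\le C_f\sum_{j\ge n}E\psi(a_j/u_0)\to0,\qquad n\to\infty.$$

As $\eta$ is arbitrary, $(S_n)$ is almost surely a Cauchy sequence. Its limit $X$ satisfies $|X|\le S^*$.

### 4.2. The order of the tail

We claim that

$$P(S^*>u)=O(T(u)). \tag{4.7}$$

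Use (4.6) with $\eta=1$ and an $f$ for which $r=1/3$. Then (4.4) and (4.5) yield

$$P(S^*>u)\le C_f\,T(u)\,EK+C_f\,\delta\,P(S^*>u/3)+o(T(u)).$$

Fix $\delta$ with $C_f\,\delta\,3^\alpha<1/2$, and put $R(u)=P(S^*>u)/T(u)$ for all $u>0$. Because $T(u/3)/T(u)\to3^\alpha$, there are finite $b$ and $u_1$ such that

$$R(u)\le b+\tfrac12R(u/3),\qquad u\ge u_1.$$

On $(0,u_1]$ we have $R\le1/T(u_1)$. By induction on $n$, it follows that $R\le\max\{2b,1/T(u_1)\}$ on every interval $(0,3^nu_1]$. This proves (4.7).

### 4.3. The limit measure

Let $f$ be any test function. We have $Ef(S_n/u)=\sum_{j<n}ED_j$, and $\sum E|D_j|\le C_fEW_u<\infty$. Letting $n\to\infty$ gives

$$\frac{Ef(X/u)}{T(u)}=E\sum\frac{D_j\,I\{|S_j|\le ru\}}{T(u)}+E\sum\frac{D_j\,I\{|S_j|>ru\}}{T(u)}. \tag{4.8}$$

By (4.5) and (4.7), the upper limit of the absolute value of the second term is at most a constant times $\delta$. Since $\delta$ is arbitrary, this term tends to zero.

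For the first term, fix $j$ and a sample point. The vector $S_j$ does not depend on $u$, so $|S_j|\le ru$ for large $u$. For such $u$ and all $z$,

$$\Big|f\Big(\frac{S_j+A_jz}{u}\Big)-f\Big(\frac{A_jz}{u}\Big)\Big|\le\|\nabla f\|_\infty\frac{|S_j|}{u}\,I\{a_j|z|>ru\}.$$

Thus $D_j=E_Zf(A_jZ/u)+o(T(u))$ by (4.1).

The function $z\mapsto f(A_jz)$ is bounded and continuous on $\mathbb R^p$ and vanishes near the origin. Since $\mu$ has no mass outside $\mathbb R^p$, (1.2) and the portmanteau theorem give

$$\frac{D_j\,I\{|S_j|\le ru\}}{T(u)}\to\int f(A_jz)\,\mu(dz).$$

By (4.4), the left-hand side is dominated by $C_f\rho(a_j)$, and $E\sum\rho(a_j)=EK<\infty$. Dominated convergence in (4.8) now shows that

$$\frac{Ef(X/u)}{T(u)}\to E\sum\int f(A_jz)\,\mu(dz)=\int f\,d\nu. \tag{4.9}$$

It remains to remove the smoothness assumption. The measure $\nu$ is Radon, because $\nu\{|y|>r\}\le r^{-\alpha}\sum Ea_j^\alpha\le r^{-\alpha}EK$. Let $g$ be continuous with compact support in $\overline{\mathbb R}^d\setminus\{0\}$. On $\mathbb R^d$, with $g(0)=0$, it is bounded and uniformly continuous, and it vanishes on some ball $\{|y|\le3r\}$. For each $\eta>0$, mollification gives a test function $f$ with $|f(y)-g(y)|\le\eta I\{|y|>r\}$. By (4.9),

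$$\limsup_{u\to\infty}\Big|\frac{Eg(X/u)}{T(u)}-\int g\,d\nu\Big|\le\eta\Big(\limsup_{u\to\infty}\frac{P(S^*>ru)}{T(u)}+r^{-\alpha}EK\Big).$$

The factor in parentheses is finite by (4.7). Letting $\eta\to0$ proves (3.5). $\square$

We finish by proving (4.1) and (4.2).

**Lemma 4.1.** *There are $C$ and $u_0$ for which (4.1) holds.*

**Proof.** Potter's bound (Bingham, Goldie and Teugels (1987), Theorem 1.5.6) states that, for some $u_0>0$,

$$\frac{T(v)}{T(u)}\le2\max\{(u/v)^{\alpha-\varepsilon},(u/v)^{\alpha+\varepsilon}\},\qquad u,v\ge u_0.$$

The case $a=0$ of (4.1) is trivial. If $0<a\le u/u_0$, take $v=u/a$. If $a>u/u_0$, take $v=u_0$ to obtain

$$P(a|Z|>u)\le1\le\frac{2\rho(u/u_0)T(u)}{T(u_0)}\le\frac{2\rho(a)T(u)}{T(u_0)}.$$

So $C=2/T(u_0)$ works. $\square$

**Lemma 4.2.** *Each of (3.2), (3.3) and (3.4), in its range of $\alpha$, implies (4.2).*

**Proof.** Condition (3.2) is the statement $EK<\infty$. By (4.1),

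$$\psi(a/u)=\int_0^\infty P\big((a/s)|Z|>u\big)\,h'(s)\,ds\le C\rho(a)T(u)\int_0^\infty\rho(1/s)\,h'(s)\,ds.$$

The last integral is finite. If $\alpha<1$, then $h'=I_{(0,1)}$ and $\alpha+\varepsilon<1$. If $1<\alpha<2$, then $h'(s)\le2\min(s,1)$ and $1<\alpha-\varepsilon<\alpha+\varepsilon<2$. Hence $W_u\le cKT(u)$ for a constant $c$. It follows that $W_u$ is integrable and

$$E[W_u;\,W_u>\delta]\le cT(u)\,E[K;\,cKT(u)>\delta]=o(T(u)).$$

Under (3.3) put $\beta=\alpha-\varepsilon$, and under (3.4) put $\beta=2$. Let $V=\sum a_j^\beta$ and $q=(\alpha+\varepsilon)/\beta>1$. Either hypothesis says that $EV^q<\infty$. Since $\beta\le\alpha-\varepsilon$, we have $K\le V^{(\alpha-\varepsilon)/\beta}+V^q$, so $EK<\infty$.

Moreover, $\beta\in(0,1)$ when $\alpha=1$, and $\beta\in(1,2]$ when $\alpha\ge2$. In both cases $h(s)\le s^\beta$, and therefore $W_u\le u^{-\beta}V\,E|Z|^\beta$. Thus $W_u$ is integrable and

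$$E[W_u;\,W_u>\delta]\le\delta^{1-q}EW_u^q=O(u^{-\alpha-\varepsilon})=o(T(u)).\qquad\square$$
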